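\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\dv}{\mathrm{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\begin{center}{\bf\Large A short proof of the global weak Harnack inequality for elliptic PDE in divergence form}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\bigskip

{\small \noindent{\bf Abstract}. Sirakov proved that a nonnegative supersolution $u$ of a uniformly elliptic equation in divergence form satisfies a global weak Harnack inequality for $u/d$, where $d$ is the distance to the boundary, with every exponent $s<1$. We obtain this theorem from one test function and one barrier. The only elliptic estimates we quote are the interior weak Harnack inequality and the gradient bound for the linear Dirichlet problem. The argument extends to H\"older continuous, nonsymmetric leading coefficients.}

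\section{Introduction and Main Results}

The purpose of this note is to give a short proof of the main theorem of Sirakov's paper \cite{Sir2}, on the size of nonnegative supersolutions near the boundary of a domain.

That theorem links two classical facts about a positive superharmonic function $u$ in a bounded $C^{1,1}$-domain $\Omega\subset\mathbb{R}^n$, $n\ge2$. Write $d(x)=\mathrm{dist}(x,\partial\Omega)$. The first fact is the Hopf lemma, $\inf_\Omega u/d>0$, a quantitative form of which is given in \cite{BC}. The second is Armitage's theorem \cite{Ar1}, \cite{Ar2} that $u\in L^p(\Omega)$ for $p<n/(n-1)$; rougher domains are treated in \cite{MS}, \cite{Ai}. In \cite{Sir2} the integrals in the second statement are bounded by the infimum in the first.\medskip

We keep the setting of \cite{Sir2}. The inequality under study is
\begin{equation}\label{first}
-\dv(A(x)\nabla u)+b(x)|\nabla u|\ge -f(x),\qquad u\ge0\quad\mbox{in }\Omega,
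\end{equation}
where, for some $\lambda>0$ and $q>n$,
\begin{equation}\label{hyp}
A=A^T\ge\lambda I,\qquad A\in W^{1,q}(\Omega),\qquad b,f\in L^q(\Omega),\quad b,f\ge0.
\end{equation}
By the {\it data} we mean $n$, $\lambda$, $q$, upper bounds for $\|A\|_{W^{1,q}(\Omega)}$ and $\|b\|_{L^q(\Omega)}$, the diameter of $\Omega$, the $C^{1,1}$-norm of $\partial\Omega$, and the exponent $s$ or $p$ in the statement at hand. Constants $C$ depend only on the data. All infima are essential infima.

\begin{defi}\label{def1} A function $u:\Omega\to[0,\infty)$ solves \eqref{first} if every truncation $u_l=\min\{u,l\}$, $l\in\mathbb{N}$, lies in $H^1_{\mathrm{loc}}(\Omega)$ and satisfies
\begin{equation}\label{weak}
\int_\Omega A\nabla u_l\cdot\nabla\varphi+\int_\Omega (b|\nabla u_l|+f)\varphi\ge0\qquad\mbox{for all }\;0\le\varphi\in C_0^\infty(\Omega).
\end{equation}
\end{defi}

Nothing is required of $u$ at the boundary. The theorem to be proved is the following.

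\begin{thm}[{\cite[Theorem 1.1]{Sir2}}]\label{main} Assume \eqref{hyp}. If $u$ solves \eqref{first} and $0<s<1$, then
$$
\left(\int_\Omega\left(\frac ud\right)^s\right)^{1/s}\le C\left(\inf_\Omega\frac ud+\|f\|_{L^q(\Omega)}\right).
$$
\end{thm}

The other two theorems of \cite{Sir2} come out of the same computation. Here $\nabla u$ stands for the a.e.\ limit of $\nabla u_l$.

\begin{thm}[{\cite[Theorems 1.2 and 1.3]{Sir2}}]\label{others} Assume \eqref{hyp}. If $u$ solves \eqref{first}, $0<p<n/(n-1)$ and $0<s<1$, then
$$
\left(\int_\Omega u^p\right)^{1/p}+\left(\int_\Omega|\nabla u|^s\right)^{1/s}\le C\left(\inf_\Omega\frac ud+\|f\|_{L^q(\Omega)}\right).
$$
\end{thm}

As noted in \cite{Sir2}, the Poisson kernel shows that neither range of exponents can be enlarged.\medskip

It was suggested in \cite{Sir2} that H\"older continuity of $A$ might suffice for these results. For such $A$, and in greater generality, Rend\'on, Sirakov and Soares \cite{RSS} proved the estimate of Theorem \ref{main} with some small exponent, and left the optimal exponent as an open problem. Sirakov and Souplet \cite{SS} have since made the constant in that estimate explicit. A small change in our proof gives the whole range.

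\begin{thm}\label{holder} Theorems \ref{main} and \ref{others} remain true if $A$ is a possibly nonsymmetric matrix with $A\xi\cdot\xi\ge\lambda|\xi|^2$ and $A\in C^\alpha(\overline\Omega)$, $0<\alpha<1$. In the data, $\|A\|_{W^{1,q}(\Omega)}$ is then replaced by $\alpha$ and $\|A\|_{C^\alpha(\overline\Omega)}$.
\end{thm}

The only earlier proof of Theorem \ref{main} that we know of is the one in \cite{Sir2}. It starts from the same inequality with a small exponent, obtained in \cite{Sir1} from a boundary growth lemma and a cube decomposition. The exponent is then raised by a Moser iteration at the boundary, which rests on weighted Sobolev inequalities. We need none of these ingredients. Nor do we flatten the boundary or treat $n=2$ separately.

The idea is best seen for a smooth positive superharmonic function near a flat boundary, where
$$
-\Delta(u^s)\ge s(1-s)u^{s-2}|\nabla u|^2,\qquad \Delta(d^{2-s})=(2-s)(1-s)d^{-s}.
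$$
If we pair $u^s$ with $d^{2-s}$ in Green's formula, which amounts to testing with $d^{2-s}u^{s-1}$, these two terms appear with the same sign because $s<1$. The second is a multiple of $\int(u/d)^s$, the integral we want. The first pays for the unbounded coefficients. This bounds $\int_\Omega(u/d)^s$ by an integral over a compact subset of $\Omega$. The interior weak Harnack inequality and a barrier then finish the proof.

Testing with negative powers of $u$ goes back to Moser \cite{Mo}. Our test function already occurs in \cite{Sir2}, where it serves to deduce the gradient estimate from Theorem \ref{main}. Up to a cut-off it is also the case $\sigma=0$, $\gamma=s$, $r=1-s$ of the family used there for the iteration. In that computation the term $\int(u/d)^s$ is discarded on account of its sign; our observation is that keeping it makes the iteration unnecessary. The barrier is a variant, in a boundary strip instead of small annuli, of the perturbation argument of Finn and Gilbarg \cite{FG}, in the form based on $C^1$-estimates given in \cite{RSS}.

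\section{Proofs}

By monotone convergence it is enough to prove the theorems for each $u_l$. We may also divide $u_l$ and $f$ by any number larger than $\inf_\Omega u_l/d+\|f\|_{L^q(\Omega)}$. So from now on $u\ge0$ is a bounded function in $H^1_{\mathrm{loc}}(\Omega)$ which satisfies \eqref{weak} in place of $u_l$,
\begin{equation}\label{norm}
\inf_\Omega\frac ud<1,\qquad \|f\|_{L^q(\Omega)}\le1,
\end{equation}
and we must bound the integrals in the theorems by $C$. We assume $q<\infty$, as we may, and write $\|\cdot\|_r$ for the norm in $L^r(\Omega)$.

Set
$$
S_t=\{x\in\Omega: d(x)<t\},\qquad K_t=\Omega\setminus S_t.
$$
Since $\Omega$ is a $C^{1,1}$-domain, there is $t_0>0$, depending only on the data, such that $d$ is $C^{1,1}$ in $S_{2t_0}$, with $|\nabla d|=1$ and $|D^2d|\le C$ there, and such that for $0<t\le t_0$ we have $|S_t|\le Ct$ and $K_t$ is connected, with nonempty interior. Composing $d$ with a smooth truncation we get $\rho\in C^{1,1}(\overline\Omega)$ with
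$$
\rho=d\;\mbox{ in }S_{t_0},\qquad t_0\le\rho\le d\;\mbox{ in }K_{t_0},\qquad |\nabla\rho|\le1,\qquad |D^2\rho|\le C.
$$
All error terms will be controlled by the function
\begin{equation}\label{defg}
g=1+b+f+|\dv(A\nabla\rho)|,\qquad \|g\|_q\le C.
\end{equation}

For $n<r<\infty$ and $z\in H^1_0(\Omega)$, the H\"older and Gagliardo--Nirenberg inequalities give
\begin{equation}\label{sob}
\|Gz\|_2\le\|G\|_r\|z\|_{2r/(r-2)}\le C(n,r)\|G\|_r\|\nabla z\|_2^{n/r}\|z\|_2^{1-n/r}.
\end{equation}
In particular, by mollification, \eqref{weak} holds for all nonnegative $\varphi\in H^1(\Omega)$ with compact support.

We use two classical elliptic estimates. Their sources are detailed in the Appendix.\medskip

\noindent{\bf (H)} {\it Interior weak Harnack inequality.} For $0<\delta\le t_0$,
$$
\int_{K_\delta}u\le C_\delta\Big(\inf_{K_\delta}u+\|f\|_q\Big),
$$
where $C_\delta$ depends on $\delta$ and the data.\medskip

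\noindent{\bf (D)} {\it Gradient bound for the Dirichlet problem.} Let $G\in L^r(\Omega)$, $r>n$, and $E\in C^\beta(\overline\Omega;\mathbb{R}^n)$, $0<\beta<1$. The solution $\zeta\in H^1_0(\Omega)$ of $-\dv(A\nabla\zeta)=G+\dv E$ belongs to $C^1(\overline\Omega)$, and
$$
\|\nabla\zeta\|_\infty\le C_{r,\beta}\big(\|G\|_r+\|E\|_{C^\beta(\overline\Omega)}\big),
$$
where $C_{r,\beta}$ depends on $r$, $\beta$ and the data. The field $E$ is needed only for Theorem \ref{holder}.

\subsection{Proof of Theorem \ref{main}}

\begin{prop}\label{proptest} There is $\delta_1\in(0,t_0]$, depending only on the data, such that for $0<\delta\le\delta_1$
$$
\int_\Omega\left(\frac ud\right)^s\le C\int_{K_\delta}(u+1)^s.
$$
\end{prop}

\noindent{\it Proof.} Let $v=u+1$ and $\psi=(\rho-\varepsilon)^+$, where $0<\varepsilon<t_0/2$. No constant below depends on $\varepsilon$. On the set $\{\psi>0\}=\{d>\varepsilon\}$, over which all integrals are taken, define
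$$
z=\psi^{1-s/2}v^{s/2},\qquad y=\psi^{1-s}v^s,\qquad W=z\left(\frac{|\nabla v|^2}{v^2}+\frac1{\psi^2}\right)^{1/2},
$$
and extend these functions by zero. Note that $W^2\ge z^2/\psi^2=(v/\psi)^s$. Since $s<1$, the function $\psi^{-s}$ is integrable on $\{\psi>0\}$. Since also $v\ge1$ is bounded and in $H^1_{\mathrm{loc}}(\Omega)$, we have $W\in L^2(\Omega)$, $z\in H^1_0(\Omega)$ and $y\in W^{1,1}_0(\Omega)$. Directly from the definitions,
\begin{equation}\label{point}
z\le\psi W,\qquad |\nabla z|\le W,\qquad y\le zW,\qquad|\nabla y|\le W^2.
\end{equation}

We test \eqref{weak} with
$$
\varphi=\psi^{2-s}v^{s-1}=z^2/v.
$$
Since $s\psi^{1-s}v^{s-1}\nabla v=\nabla y-(1-s)z^2\psi^{-2}\nabla\rho$, we have
\begin{align*}
A\nabla v\cdot\nabla\varphi
&=-(1-s)\frac{z^2}{v^2}A\nabla v\cdot\nabla v+(2-s)\psi^{1-s}v^{s-1}A\nabla v\cdot\nabla\rho\\
&=-(1-s)z^2\left(\frac{A\nabla v\cdot\nabla v}{v^2}+\frac{2-s}{s}\,\frac{A\nabla\rho\cdot\nabla\rho}{\psi^2}\right)+\frac{2-s}{s}A\nabla y\cdot\nabla\rho.
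\end{align*}
Here $(2-s)/s\ge1$, and $|\nabla\rho|=1$ outside $K_{t_0}$, while $\psi\ge t_0/2$ in $K_{t_0}$. Therefore \eqref{weak} gives
\begin{equation}\label{key}
\lambda(1-s)\int W^2\le C\int z^2+\int(b|\nabla v|+f)\frac{z^2}{v}+\frac2s\left|\int A\nabla y\cdot\nabla\rho\,\right|.
\end{equation}
The first two terms on the right are at most $C\int gzW$, because $z|\nabla v|/v\le W$, $z\le CW$ and $v\ge1$. So is the third: $y$ is bounded and has compact support, hence
\begin{equation}\label{parts}
\left|\int A\nabla y\cdot\nabla\rho\,\right|=\left|\int y\,\dv(A\nabla\rho)\right|\le\int gzW.
\end{equation}
Thus $\|W\|_2^2\le C\int gzW$. By the Cauchy--Schwarz inequality, \eqref{sob} and \eqref{point},
$$
\|W\|_2\le C\|gz\|_2\le C\|W\|_2^{n/q}\|z\|_2^{1-n/q}.
$$
As $q>n$, this means $\int W^2\le C_1\int z^2$, with $C_1$ depending only on the data. Now $z\le\delta W$ in $S_\delta$ and $z^2\le Cv^s$ in $K_\delta$. So as soon as $C_1\delta^2\le1/2$,
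\begin{equation}\label{energy}
\int W^2\le C\int_{K_\delta}v^s.
\end{equation}
Since $W^2\ge(u/d)^s$ in $\{d>\varepsilon\}$, we conclude by letting $\varepsilon\to0$.\hfill$\square$

\begin{prop}\label{propbar} There is $\delta_2\in(0,t_0/2]$, depending only on the data, such that if $0<\delta\le\delta_2$ and $u\ge3d$ a.e.\ in $K_\delta$, then $u\ge d$ a.e.\ in $\Omega$.
\end{prop}

\noindent{\it Proof.} Let $r=(n+q)/2$, and let $g_\delta$ equal $g$ in $S_{2\delta}$ and zero elsewhere. By the H\"older inequality, $\|g_\delta\|_r\le C\delta^{1/r-1/q}$. Let $\zeta\in H^1_0(\Omega)$ solve
\begin{equation}\label{zeta}
-\dv(A\nabla\zeta)=3g_\delta.
\end{equation}
If $\delta$ is small, (D) gives $|\nabla\zeta|\le1$, and so $|\zeta|\le d$. The function $h=2d-\zeta$ then satisfies $d\le h\le3d$ and $|\nabla h|\le3$ in $\Omega$. Moreover, weakly in $S_{2\delta}$,
\begin{equation}\label{sub}
-\dv(A\nabla h)+b|\nabla h|\le2|\dv(A\nabla\rho)|-3g+3b\le-f.
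\end{equation}

For $\varepsilon>0$ the function $\varphi=(h-u-\varepsilon)^+$ vanishes a.e.\ outside $\{\varepsilon/3\le d\le\delta\}$, which is a compact subset of $S_{2\delta}$. We test \eqref{sub} and \eqref{weak} with $\varphi$ and subtract. By \eqref{sob} and the Poincar\'e inequality,
$$
\lambda\|\nabla\varphi\|_2^2\le\int_\Omega b\,\varphi|\nabla\varphi|\le\|g_\delta\varphi\|_2\|\nabla\varphi\|_2\le C\|g_\delta\|_r\|\nabla\varphi\|_2^2.
$$
For small $\delta$, independent of $\varepsilon$, this forces $\varphi=0$. Hence $u\ge h\ge d$.\hfill$\square$\bigskip

\noindent{\it Proof of Theorem \ref{main}.} Fix $\delta=\min\{\delta_1,\delta_2\}$. By \eqref{norm} the conclusion of Proposition \ref{propbar} is false, so $\inf_{K_\delta}u\le3\,\mathrm{diam}(\Omega)$. Then (H) gives
\begin{equation}\label{inner}
\int_{K_\delta}(u+1)^s\le\int_{K_\delta}(u+1)\le C,
\end{equation}
and Proposition \ref{proptest} gives $\int_\Omega(u/d)^s\le C$.\hfill$\square$

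\subsection{Proofs of Theorem \ref{others} and Theorem \ref{holder}}

\noindent{\it Proof of Theorem \ref{others}.} By \eqref{energy} and \eqref{inner}, $\int W^2\le C$ uniformly in $\varepsilon$. Distinguishing whether or not $|\nabla v|\le v/\psi$, we see that in $\{d>\varepsilon\}$
$$
|\nabla u|^s\le(v/\psi)^s+(v/\psi)^{s-2}|\nabla v|^2=W^2.
$$
Letting $\varepsilon\to0$ proves the gradient estimate.

Given $p\in(0,n/(n-1))$, choose $s\in(0,1)$ with $p=sn/(n-s)$. Distinguishing whether or not $\psi\le v^{-s/(n-s)}$, we see that in $\{d>\varepsilon\}$
$$
v^p\le(v/\psi)^s+y^{n/(n-1)}.
$$
By the Sobolev inequality and \eqref{point}, $\|y\|_{n/(n-1)}\le C\|\nabla y\|_1\le C\int W^2\le C$. Letting $\varepsilon\to0$ we get $\int_\Omega u^p\le C$.\hfill$\square$\bigskip

\noindent{\it Proof of Theorem \ref{holder}.} Both (H) and (D) hold for nonsymmetric $A\in C^\alpha(\overline\Omega)$. So the symmetry and the derivatives of $A$ entered only in \eqref{defg}, \eqref{parts} and \eqref{sub}. Let $V$ be either $A^T\nabla\rho$ or $A\nabla\rho$; then $\|V\|_{C^\alpha(\overline\Omega)}\le C$. For any $\eta>0$, extension and mollification give
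$$
V=F+E,\qquad\|F\|_{C^1(\overline\Omega)}\le C_\eta,\qquad\|E\|_{C^{\alpha/2}(\overline\Omega)}\le\eta.
$$
In each of the two propositions we replace \eqref{defg} by $g=1+b+f+|\dv F|$, with the following choices of $V$ and $\eta$.

In Proposition \ref{proptest} take $V=A^T\nabla\rho$ and $\eta=\lambda s(1-s)/4$. By \eqref{point}, in place of \eqref{parts} we have
$$
\left|\int A\nabla y\cdot\nabla\rho\,\right|\le\int y|\dv F|+\eta\int|\nabla y|\le\int gzW+\eta\int W^2.
$$
The last term is absorbed by the left-hand side of \eqref{key}.

In Proposition \ref{propbar} take $V=A\nabla\rho$, and replace \eqref{zeta} by
$$
-\dv(A\nabla\zeta)=3g_\delta-2\,\dv E.
$$
By (D), $\|\nabla\zeta\|_\infty\le C(\eta+\|g_\delta\|_r)\le1$ if we choose first $\eta$ and then $\delta$ small. In $S_{2\delta}$ we now have $-\dv(A\nabla h)=-2\,\dv F-3g$, so \eqref{sub} holds with $F$ in place of $A\nabla\rho$.

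All other steps are unchanged.\hfill$\square$

\section{Appendix}

We indicate how (H) and (D) are read off from their textbook forms. Under \eqref{hyp}, Morrey's embedding gives $\|A\|_{C^{1-n/q}(\overline\Omega)}\le C$, so in all our theorems $A$ is bounded and H\"older continuous. None of the results quoted below requires symmetry.\medskip

\noindent{\it On} (H). We have $b|\nabla u|=\mathbf{b}\cdot\nabla u$ for a measurable field $\mathbf{b}$ with $|\mathbf{b}|\le b$, so $u$ is a supersolution of a linear equation. The De Giorgi--Moser weak Harnack inequality states that if $B_{4R}(x)\subset\Omega$, then
\begin{equation}\label{ball}
\int_{B_R(x)}u\le C_R\Big(\inf_{B_R(x)}u+\|f\|_q\Big),
\end{equation}
where $C_R$ depends on $R$, $n$, $q$, $\lambda$, $\|A\|_\infty$ and $\|b\|_q$. See \cite[Theorem 8.18]{GT}, and \cite{Tr} for unbounded lower-order coefficients.

Take $R=\delta/5$ and cover $K_\delta$ by balls $B_{R/2}(x_i)$, $x_i\in K_\delta$, whose number is bounded in terms of $n$, $\delta$ and $\mathrm{diam}(\Omega)$. For some $i_0$ we have $\inf_{B_R(x_{i_0})}u\le\inf_{K_\delta}u$. If $B_{R/2}(x_i)$ meets $B_{R/2}(x_j)$, then $B_R(x_i)\cap B_R(x_j)$ contains a ball of radius $R/2$, and so
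$$
\inf_{B_R(x_j)}u\le|B_{R/2}|^{-1}\int_{B_R(x_i)}u.
$$
Since $K_\delta$ is connected, each ball of the cover is joined to $B_{R/2}(x_{i_0})$ by a chain of distinct balls of the cover, each meeting the next. Applying \eqref{ball} along these chains and summing gives (H).\medskip

\noindent{\it On} (D). For $G=0$ this is the global $C^{1,\beta}$-estimate \cite[Theorems 8.33 and 8.34]{GT}, combined with the maximum principle \cite[Theorem 8.16]{GT}; we decrease $\beta$, if necessary, so that $A\in C^\beta(\overline\Omega)$. The general case reduces to this one. Indeed, we may assume $r<\infty$, and then $G=\dv\nabla N$, where the Newtonian potential $N$ of $G$ satisfies $\|\nabla N\|_{C^{1-n/r}(\overline\Omega)}\le C_r\|G\|_r$, by \cite[Theorem 9.9]{GT} and Morrey's embedding.

\end{document}
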